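\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\tensor}{\otimes}

\newcommand{\dg}[2][.42]{\,\begin{tikzpicture}[baseline=-.6ex,scale=#1,line width=.6pt]#2\end{tikzpicture}\,}
\newcommand{\dOne}{\dg{\draw (-.7,-.8) to[bend right=35] (-.7,.8);
  \draw (.7,-.8) to[bend left=35] (.7,.8);}}
\newcommand{\dE}{\dg{\draw (-.7,.8) to[bend right=60] (.7,.8);
  \draw (-.7,-.8) to[bend left=60] (.7,-.8);}}
\newcommand{\dH}{\dg{\draw (-.8,-.8)--(-.35,0)--(-.8,.8)
  (.8,-.8)--(.35,0)--(.8,.8) (-.35,0)--(.35,0);}}
\newcommand{\dI}{\dg{\draw (-.8,-.8)--(0,-.35)--(.8,-.8)
  (-.8,.8)--(0,.35)--(.8,.8) (0,-.35)--(0,.35);}}
\newcommand{\dX}{\dg{\draw (.8,-.8)--(.2,-.2) (-.2,.2)--(-.8,.8) (-.8,-.8)--(.8,.8);}}
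\newcommand{\dXb}{\dg{\draw (-.8,-.8)--(-.2,-.2) (.2,.2)--(.8,.8) (.8,-.8)--(-.8,.8);}}
\newcommand{\dM}{\dg{\draw (-.8,-.8)--(0,0)--(.8,-.8) (0,0)--(0,.8);}}
\newcommand{\dY}{\dg{\draw (-.8,.8)--(0,0)--(.8,.8) (0,0)--(0,-.8);}}
\newcommand{\dArc}{\dg{\draw (0,-.8)--(0,.8);}}
\newcommand{\dT}{\dg{\draw (90:1)--(0,.1) (18:1)--(.5,-.15)--(-54:1)
  (162:1)--(-.5,-.15)--(234:1) (-.5,-.15)--(0,.1)--(.5,-.15);}}
\newcommand{\dU}{\dg{\draw (90:1)--(0,.15) (18:1)--(0,.15)--(162:1);
  \draw (234:1) to[bend left=60] (-54:1);}}
\newcommand{\pathHX}{\draw (.8,-1)--(-.6,.5)--(-.8,1);
  \draw[white,line width=4pt] (-.24,-.4)--(.18,.05);
  \draw (-.8,-1)--(.6,.5)--(.8,1) (-.6,.5)--(.6,.5);}
\newcommand{\fivelabels}{\node at (-1,1.3) {$\scriptstyle 0$};
  \node at (0,1.3) {$\scriptstyle 1$};\node at (1,1.3) {$\scriptstyle 2$};
  \node at (.7,-1.3) {$\scriptstyle 3$};\node at (-.7,-1.3) {$\scriptstyle 4$};}

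\begin{document}

\title{The Quantum $G_2$ Link Invariant from Five Closed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof that Kuperberg's recursive rules define a
regular isotopy invariant of links and tangled trivalent graphs. No
overlaps between the rules are resolved. Instead, Euler's formula shows that
an inconsistency among the planar rules would have to occur on one of five
small closed graphs, each of which gives one scalar identity. Invariance
under the moves then follows from multiplying a crossing by three planar
diagrams. We also identify the invariant with the Reshetikhin-Turaev
invariant for $G_2$ without a linear independence calculation.
\end{abstract}

The paper has two parts. The first is self-contained and constructs the
$G_2$ bracket. The second, which is not needed for the construction, compares
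the bracket with the invariant that comes from the quantum group.

\section{The $G_2$ bracket}

The rules for the Kauffman bracket \cite{Kauffman} remove crossings and
circles, and the order in which they are applied plainly does not matter.
Kuperberg's rules for $G_2$ \cite{Kuperberg:g2} also remove faces with at most
five sides, and here the independence of the order is a theorem. To state it
we name some diagrams:
\[
\one=\dOne\qquad E=\dE\qquad H=\dH\qquad I=\dI\qquad X=\dX\qquad \Xb=\dXb
\]
\[
M=\dM\qquad Y=\dY\qquad T_0=\dT\qquad U_0=\dU
\]
Let $T_i$ and $U_i$, for $i\in\mathbb{Z}/5$, be the rotations of $T_0$ and
$U_0$. Let $P_n$ be an empty $n$-gon with a leg pointing outward at each
vertex, so that $P_0$ is a circle.

\begin{theorem}[Kuperberg]\label{main}
There is a unique regular isotopy invariant $\br{\cdot}$ of projections of links
and tangled trivalent graphs such that $\br{\emptyset}=1$ and the following
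local rules hold:
\begin{gather*}
P_0=a\,\emptyset,\qquad P_1=0,\qquad P_2=b\,\dArc,\qquad P_3=c\,\dY,\\
P_4=d_1(H+I)+d_2(\one+E),\qquad P_5=e_1\sum_i T_i+e_2\sum_i U_i,\\
(1+q)X=q^2\one+qH+I+q^{-1}E.
\end{gather*}
Here $q$ is an indeterminate, $s=q+q^{-1}$, and
\begin{align*}
a&=q^5+q^4+q+1+q^{-1}+q^{-4}+q^{-5}=s^5+s^4-5s^3-4s^2+6s+3,\\
b&=-q^3-q^2-q-q^{-1}-q^{-2}-q^{-3}=-(s+1)(s^2-2),\\
c&=q^2+1+q^{-2}=s^2-1,\\
d_1&=-s,\qquad d_2=s+1,\qquad e_1=1,\qquad e_2=-1.
\end{align*}
\end{theorem}

We call the first six rules the planar rules. The last is the crossing rule of
\cite{Kuperberg:g2} with its denominator cleared. (The opposite convention for
crossings exchanges $q$ and $q^{-1}$.)

The proof in \cite{Kuperberg:g2} is by local confluence. For each of the ten
pairs of adjacent faces with two to five sides, both faces are reduced and the
results are compared as diagrams with boundary. This produces thirteen
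equations, the case of faces with several common edges being left as an
exercise. Expanding the moves produces fourteen more. Jaeger \cite{Jaeger}
found the bracket independently. Sikora and Westbury \cite{SW} made the
confluence method systematic, and recent work on $G_2$ skein theory still rests
on it \cite{BBHHMP,SS}. One can also begin with an invariant supplied by a
quantum group or by the Kontsevich integral and derive rules for it
\cite{Kuperberg:spiders,BS,MW}, at the price of first constructing that
invariant.

From \cite{Kuperberg:g2} we keep the induction, the use of Euler's formula to
find a small face, the remark that reductions of disjoint faces commute, and the
deduction of the third Reidemeister move from the other moves. The step that
appears to be new is Lemma~\ref{exceptions}: with only a few exceptions, any
two small faces of a graph on the sphere are joined by a chain of small faces
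in which consecutive members are disjoint. Adjacent faces therefore never have
to be compared, except in those few graphs. The closest precedent known to us is
the work of Morrison, Peters, and Snyder \cite{MPS}, who pair small diagrams
with each other and obtain necessary conditions on trivalent skein theories from
the resulting polyhedra. Lemma~\ref{exceptions} makes conditions of this kind
sufficient. See also \cite{LPRV} for equations obtained by evaluating a prism in
two ways, and \cite{LL} for a related consistency problem.

\subsection{Diagrams on the sphere}

Following \cite{Kuperberg:g2}, a \emph{freeway projection} is a diagram in $S^2$
with trivalent vertices and over- and under-crossings. Circles, loops, and
multiple edges are allowed. Regular isotopy is generated by isotopy of the
sphere, the second and third Reidemeister moves, and the moves that pass a
strand over or under a vertex. A \emph{web} is a projection without crossings,
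taken up to isotopy. We also use projections in a disk, with endpoints on the
boundary. The acyclic webs with $2$, $3$, $4$, or $5$ endpoints are exactly those
on the right sides of the rules for $P_2,\dots,P_5$. In particular, each of
these rules lowers the number of vertices.

A \emph{bridge} of a closed web is an edge that lies on no cycle. Equivalently,
some simple closed curve crosses this edge once and meets the web nowhere else.
Such a curve misses every polygonal face. Hence:
\begin{itemize}
\item[(B)] If a closed web has a bridge, then it still has one after a copy of
$P_n$ is replaced by any web with $n$ endpoints.
\end{itemize}

Call a closed web \emph{proper} if it is connected, has a vertex, and has no
bridge. Each face $F$ of a proper web is a closed disk bounded by a cycle of
length $|F|\ge2$, and the three faces at a vertex are distinct. Two distinct
faces either are disjoint or share an edge; in the second case they
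\emph{touch}. A face is \emph{small} if $|F|\le5$, and its \emph{outside} is the
web with $|F|$ endpoints that remains when a thin neighborhood of $F$ is removed.
Euler's formula reads
\begin{equation}\label{euler}
\sum_F\,(6-|F|)=12,
\end{equation}
so a proper web has a small face. The \emph{prism} $\Pi_n$ consists of two
concentric circles joined by $n$ spokes.

\subsection{Chains of disjoint faces}

\begin{lemma}\label{outside}
If a small face $F$ of a proper web touches all the other small faces, then its
outside is acyclic.
\end{lemma}

\begin{proof}
We use induction on $n=|F|$. The claim holds for the theta graph, so consider
any other proper web. The small faces other than $F$ number at most $n$, and they
contribute at least $6+n>2n$ to \eqref{euler}. One of them, $K$, is therefore a
bigon or a triangle, and it shares one edge with $F$. Shrink $K$ to an edge or a
vertex, respectively. The new web is proper and $F$ has fewer sides. The other
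faces that lose sides are neighbors of $K$, and these touch $F$ in the new web.
So the hypothesis still holds, and the new outside of $F$ is acyclic. Restoring
$K$ either adds an arc to this outside or splits one of its legs in two. Neither
operation creates a cycle.
\end{proof}

\begin{lemma}\label{exceptions}
Suppose that the small faces of a proper web $G$ are divided into two non-empty
classes, and that every face of one class touches every face of the other. Then
either some small face of $G$ has an acyclic outside, or $G$ is $\Pi_4$ or
$\Pi_5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{outside} we may assume that each small face is disjoint from some
other small face, necessarily in its own class. Then each class contains two
disjoint faces. Every small face touches two disjoint faces of the other class,
so it has at least four sides.

The dual graph is planar and so contains no $K_{3,3}$. Thus one class consists
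of just two disjoint faces $A$ and $A'$. If the other class has $k$ members, then
$k\le|A|$ and $k\le|A'|$, and \eqref{euler} gives
\[
12\le(6-|A|)+(6-|A'|)+2k\le12.
\]
Equality forces $|A|=|A'|=k$ and forces the $k$ faces to be squares. Each square
has one side on $A$ and the opposite side on $A'$, and together they use all the
sides of both. So $G=\Pi_k$, where $k$ is $4$ or $5$.
\end{proof}

\subsection{Constructing the bracket of a web}

\begin{lemma}\label{planar}
There is a unique function $\br{\cdot}$ on closed webs that obeys the planar
rules and has $\br{\emptyset}=1$. It takes values in $\mathbb{Z}[s]$, is
multiplicative over components, and vanishes on webs with a bridge.
\end{lemma}

\begin{proof}
A union of $k$ circles has the value $a^k$. Suppose that the function has been
constructed, with all the stated properties, on webs with fewer than $N$
vertices. Let $G$ be a proper web with $N$ vertices. For each small face $F$,
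applying the rule at $F$ gives a value $w(F)$. We claim that $w(F)$ does not
depend on $F$.

If $F$ and $F'$ are disjoint, then $F'$ survives in every term of the expansion
at $F$, and by induction we may expand it there. So $w(F)$ and $w(F')$ are both
equal to the result of expanding the two faces together. If $w$ is not constant,
we can therefore apply Lemma~\ref{exceptions}, taking the faces with one given
value as one class and the remaining small faces as the other. Closing $P_2$,
$P_3$, $P_4$, and $P_5$ by acyclic webs, we find that $G$ is one of
\[
\text{the theta graph},\quad\text{the tetrahedron},\quad
\Pi_2,\quad\Pi_3,\quad G_U,\quad G_T,\quad\Pi_4,\quad\Pi_5.
\]
Here $G_U$ is $P_5$ closed by $U_0$, which is a tetrahedron with a bigon inserted
in one edge. Likewise $G_T$ is $P_5$ closed by $T_0$, which is a tetrahedron with
both ends of one edge truncated.

In each of these eight webs, any two faces of the same size are related by a
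rotation of the sphere and so have the same $w$. This disposes of the theta
graph, the tetrahedron, and the cube $\Pi_4$. In $G_U$ the triangles are disjoint
from the bigon, and in $G_T$ each square is disjoint from a triangle. Thus one
comparison remains in each of five webs. All the webs that arise in making it
have fewer than $N$ vertices and may be reduced in any order.

Removing bigons and triangles gives the value $ab$ for the theta graph, $abc$ for
the tetrahedron, and
\[
\Pi_2\colon\ ab^2,\qquad \Pi_3\colon\ abc^2,\qquad
G_U\colon\ ab^2c,\qquad G_T\colon\ abc^3.
\]
Next expand a square between two spokes of $\Pi_n$, where $2\le n\le5$. Two of
the terms delete one spoke or two. The other two are ladders with $n-2$ rungs,
closed off either by two arcs or by two vertices joined by an edge. The result is
\begin{equation}\label{prism}
d_1\bigl(\br{\Pi_{n-1}}+abc^{n-2}\bigr)+d_2\bigl(\br{\Pi_{n-2}}+ab^{n-2}\bigr).
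\end{equation}
Since $\br{\Pi_0}=a^2$ and $\br{\Pi_1}=0$, this covers $\Pi_2$ and $\Pi_3$. It
also gives $\br{\Pi_4}=ab(2d_1c^2+2d_2b)$, which is needed for $\Pi_5$. Expanding
a pentagon of $\Pi_5$ gives $5e_1\br{G_T}+5e_2\br{G_U}$. Expanding a pentagon of
$G_U$ or $G_T$ gives the following closed webs, which reduce by bigons and
triangles or have a bridge. We list their values divided by $ab$.
\[
\begin{array}{l|ccc}
 & i=0 & i=\pm1 & i=\pm2\\ \hline
U_i\text{ closed by }U_0 & a & 1 & 0\\
T_i\text{ closed by }U_0,\text{ or }U_i\text{ closed by }T_0 & c & 0 & b\\
T_i\text{ closed by }T_0 & b^2 & c^2 & bc
\end{array}
\]
After removing a factor of $a$ from the first and $ab$ from the others, the five
comparisons are:
\begin{equation}\label{five}
\begin{aligned}
\Pi_2&\colon & b^2&=d_1b+d_2(a+1),\\
\Pi_3&\colon & c^2&=d_1(b+c)+d_2,\\
G_U&\colon & bc&=e_1(c+2b)+e_2(a+2),\\
G_T&\colon & c^3&=e_1(b^2+2c^2+2bc)+e_2(c+2b),\\
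\Pi_5&\colon & 5e_1c^3+5e_2bc&=d_1(2d_1c^2+2d_2b+c^3)+d_2(c^2+b^2).
\end{aligned}
\end{equation}
They all hold. On substituting the coefficients, both sides become, respectively,
\begin{gather*}
s^6+2s^5-3s^4-8s^3+8s+4,\qquad s^4-2s^2+1,\\
-s^5-s^4+3s^3+3s^2-2s-2,\qquad s^6-3s^4+3s^2-1,\\
5(s^6+s^5-2s^4-3s^3+2s+1).
\end{gather*}
This proves the claim, and we let $\br{G}$ be the common value of the $w(F)$.

A connected web with a bridge is given the value $0$, and a disconnected web is
given the product of the values of its components. The rules hold on proper webs
by the claim and on connected webs with a bridge by (B). Each rule acts within
one component, so they hold on all webs with $N$ vertices. This completes the
induction.

For uniqueness, we show that some rule applies to every non-empty closed web.
Pass to a component that lies innermost in the sphere. If it is a circle, use the
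rule for $P_0$. Otherwise \eqref{euler} applies to it, with edges counted with
multiplicity. If it has no bridge, it has at least three small faces, and one of
them is empty. If it has bridges, take a bridge that cuts off a bridgeless piece
with the other components on the far side, and replace that piece's attaching
vertex by an ordinary point of its edge. This gives either a circle, in which
case the piece is $P_1$, or a proper web. In the latter the two faces along that
edge contribute at most $8$ to \eqref{euler}, so some other face is small, and it
is a face of the original web. (Of the two ends of the tree formed by the
bridges, at least one has no other component inside it.) Each rule lowers the
number of vertices or of circles, so the rules determine the function.
\end{proof}

\subsection{Extending to crossings}

Define the bracket of a projection by expanding every crossing. This is
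unambiguous because the crossing rule is unchanged by a half turn. All the rules
now hold and they determine the bracket, so it remains to prove invariance.

For linear combinations of projections with the same endpoints, write $A\equiv B$
if every way of closing them up gives equal brackets. This relation is preserved
by rotating and gluing diagrams. We write $AB$ for $A$ stacked on top of $B$. A
subscript $i$ on $M$, $Y$, $X$, or $\Xb$ places that diagram at the $i$th position
from the left, with vertical strands elsewhere. For example,
$M_1Y_2=M_2Y_1=H$.

A quarter turn $\rho$ exchanges $\one$ with $E$, $H$ with $I$, and $X$ with $\Xb$.
It follows that the rule for $\Xb$ is the rule for $X$ with $q$ replaced by
$q^{-1}$. The bracket of a web depends only on $s$, and by uniqueness it is
unchanged by reflection. Hence:
\begin{itemize}
\item[(S)] A relation $A\equiv B$ remains true if we invert $q$ and either switch
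all crossings or reflect the diagrams in a line of the page.
\end{itemize}

We need three products. Put $t=-q^{-3}$. The planar rules give
\begin{gather*}
MH\equiv cM,\quad MI\equiv bM,\quad ME\equiv0,\qquad
EH\equiv bE,\quad EI\equiv0,\quad EE\equiv aE,\\
HH=P_4,\quad HI\equiv cI,\quad HE\equiv bE.
\end{gather*}
Since $q^2+qc+b=(1+q)t$ and $q^2+qb+q^{-1}a=(1+q)t^2$, and since
$b=-d_2(q^2+q^{-2})$, the crossing rule yields
\begin{gather}
MX\equiv tM,\qquad EX\equiv t^2E,\label{twist}\\
(1+q)HX\equiv -H+q^{-2}I+d_2(q\one-q^{-3}E).\label{rung}
\end{gather}

\medskip\noindent\emph{The second Reidemeister move.}
Expand $\Xb$ in $\Xb X$ and use \eqref{twist}, \eqref{rung}, and $I=YM$:
\begin{align*}
(1+q)(1+q^{-1})\Xb X
&\equiv(1+q)(q^{-2}X+q^{-1}HX+IX+qEX)\\
&\equiv(\one+q^{-1}H+q^{-2}I+q^{-3}E)\\
&\qquad+(d_2\one-q^{-1}H+q^{-3}I-q^{-4}d_2E)\\
&\qquad+(1+q)(-q^{-3}I+q^{-5}E)\\
&=(1+d_2)\one.
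\end{align*}
As $1+d_2=(1+q)(1+q^{-1})$, we have $\Xb X\equiv\one$. By (S), also
$X\Xb\equiv\one$.

\medskip\noindent\emph{Passing a strand across a vertex.}
We avoid expanding this move by testing it against acyclic webs.

\begin{lemma}\label{test}
Let $D$ be a linear combination of projections with five endpoints. If closing
$D$ by each of the ten acyclic webs gives bracket zero, then $D\equiv0$.
\end{lemma}

\begin{proof}
It suffices to close $D$ by a web $W$, and we use induction on the number of
vertices of $W$. Let $G$ be $P_5$ closed by $W$. Components of $G$ that miss the
pentagon contribute a common factor and may be discarded. If $G$ has a bridge,
every term vanishes by (B). Otherwise $G$ is proper. By Lemma~\ref{outside},
either $W$ is acyclic, or it contains a small face disjoint from the pentagon,
which we reduce.
\end{proof}

A quarter turn of the right side of \eqref{rung} has the same effect as inverting
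$q$ and multiplying by $-q^{-2}$. Therefore $\rho(HX)\equiv tH\Xb$. Now
\[
HX=\dg[.55]{\pathHX}\qquad\text{and}\qquad
\rho(HX)=\dg[.55]{\begin{scope}[rotate=90]\pathHX\end{scope}}=M_1\Xb_2Y_1,
\]
so this relation and its reflection under (S) read
\begin{equation}\label{turn}
M_1\Xb_2Y_1\equiv tH\Xb,\qquad M_2X_1Y_2\equiv t^{-1}HX.
\end{equation}
The difference between the two sides of the move over a vertex is
\[
D=\Xb_2Y_1X-X_1Y_2=
\dg[.7]{\draw (-1,1)--(-.5,.1)--(1,1) (-.5,.1)--(.7,-1);
\draw[white,line width=4pt] (-.7,-1) .. controls (.9,-.2) and (.9,.2) .. (0,1);
\draw (-.7,-1) .. controls (.9,-.2) and (.9,.2) .. (0,1);\fivelabels}
-
\dg[.7]{\draw (-1,1)--(.5,-.1)--(1,1) (.5,-.1)--(.7,-1);
\draw[white,line width=4pt] (-.7,-1)--(0,1);
\draw (-.7,-1)--(0,1);\fivelabels}.
\]
By \eqref{twist}, \eqref{turn}, and the second Reidemeister move,
\[
M_1D\equiv tH\Xb X-tH\equiv0,\qquad M_2D\equiv t^{-1}HX-t^{-1}HX=0.
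\]
In other words, $D$ vanishes when a vertex is attached to the endpoints $0,1$ or
to the endpoints $1,2$. The reflection $i\mapsto-i \pmod 5$ preserves both diagrams
of $D$, so by (S) the same is true of the pairs $0,4$ and $4,3$. That leaves only
the pair $2,3$. But every $T_i$ and every $U_i$ has two different pairs of
consecutive endpoints whose legs meet at a vertex. So $D$ vanishes against all ten
acyclic webs, and $D\equiv0$ by Lemma~\ref{test}. The move under a vertex follows
by (S).

\medskip\noindent\emph{The third Reidemeister move.}
In this move one strand passes over the crossing of the other two. Expand that
crossing. The strand can be carried over each of $\one$, $E$, $H$, and $I$ by the
moves already established. This completes the proof of Theorem~\ref{main}.\qed

\section{The bracket and the quantum group}

\subsection{Comparison with $RT_{G_2}$}

We use the following standard facts \cite{RT,Reshetikhin,LR}, with $q$ normalized
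as in \cite{Kuperberg:g2} and with scalars extended as needed. The
finite-dimensional (type 1) representations of $U_q(G_2)$ form a semisimple ribbon
category. The 7-dimensional representation $V$ is symmetrically self-dual and has
quantum dimension $a$. Its square decomposes as
\[
V\tensor V=V_1\oplus V\oplus V_{14}\oplus V_{27},
\]
where the subscripts are dimensions, and the braiding acts on these summands by
$q^{-6}$, $-q^{-3}$, $-1$, and $q$. The invariant tensor in $V^{\tensor3}$ is unique
up to scale and is fixed by rotation. Coloring edges by $V$, vertices by this
tensor, and $X$ by the braiding gives a regular isotopy invariant $RT_{G_2}$ of
freeway projections. A bigon is a non-zero multiple of the identity because $V$
occurs once in $V\tensor V$. We scale the vertex so that this multiple is $b$.

\begin{theorem}[Kuperberg]
The invariants $RT_{G_2}$ and $\br{\cdot}$ are equal.
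\end{theorem}

The proof combines two known devices: rotating a skein relation, and reading off
the square and pentagon relations from the moves. Compare \cite[Section 8]{MPS}
and \cite{MW}.

\begin{proof}
By Schur's lemma, $RT_{G_2}$ is multiplicative over the components of a web and
vanishes on webs with a bridge. The morphisms $E$ and $I$ are $a$ and $b$ times the
projections onto $V_1$ and $V$. Checking on each of the four summands gives
\[
X-q\Xb=(q-1)(\one-I-sE).
\]
Adding $q$ times the quarter turn of this equation eliminates $\Xb$ and leaves the
crossing rule. By Schur's lemma again, $MH=c'M$ for some scalar $c'$. The crossing
rule and $MX=tM$ give $q^2+qc'+b=(1+q)t$, so $c'=c$. Thus $RT_{G_2}$ obeys the
crossing rule and the rules for $P_0,\dots,P_3$.

Let $\delta=RT_{G_2}-\br{\cdot}$, and suppose that $\delta$ vanishes on webs with
fewer than $N$ vertices. It is enough to show, by induction on $n\le5$, that
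$\delta(G)=0$ when $G$ is a web with $N$ vertices that contains $P_n$. This is
clear for $n\le3$. For $n=4$ or $5$, replace $P_n$ by $\Xb X$ or by $\Xb_2Y_1X$,
respectively. One move turns the resulting projection into one whose expansion has
fewer than $N$ vertices in every term, so $\delta$ vanishes on it.

Now expand its two crossings instead. Only the four terms in which both crossings
become $H$ or $I$ have $N$ vertices. In these terms the face between the crossings
has $n-2$, $n-1$, $n-1$, and $n$ sides. The first three contribute nothing to
$\delta$, by induction on $n$, and the last is a non-zero multiple of $G$. So
$\delta(G)=0$.
\end{proof}

\subsection{Remarks and a question}

The proof of Lemma~\ref{planar} uses the values of the coefficients only through
\eqref{five}. So over any commutative ring, those five equations in seven unknowns
suffice for the planar rules to be consistent on the sphere. This accounts for the
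two free parameters, $s$ and the scale of the vertex, that survive the thirteen
equations of \cite{Kuperberg:g2}.

Local confluence proves more than Theorem~\ref{main} asserts, since it also gives
bases of skein modules of disks and other surfaces \cite{SW}. Our argument depends
on the sphere and does not recover those bases. Nor have we treated the
classification by spanning spaces or the $A_2$ and $C_2$ brackets of
\cite{Kuperberg:g2}.

\begin{question}
The Haagerup category of \cite{MPS} has skein relations that act on pairs of
adjacent faces. Is there an analogue of Lemma~\ref{exceptions} that reduces their
consistency on the sphere to a short list of closed graphs?
\end{question}

\end{document}
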